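\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite,amssymb,amsmath}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Partonic Representation of the Target Mass and Finite-$t$
Corrections in Diffractive Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the twist-2 hadronic tensor of deep-inelastic diffractive
scattering through the ordinary diffractive parton densities, to all powers of
$M^2/Q^2$ and $t/Q^2$. No two-particle correlation functions are needed. For
densities analytic in $x_P$, such as those of Regge type, the result has a
closed form which vanishes below the threshold $M_X^2=0$. It covers polarized
targets, electroweak currents, gluon helicity flip and coefficient functions
of any order in $\alpha_s$. We also derive relations between the structure
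functions at fixed $Q^2$, including diffractive versions of the forward
twist-2 and twist-3 integral relations.
\end{abstract}

\section{Introduction}
At leading power, deep-inelastic diffractive scattering factorizes into
coefficient functions and diffractive parton densities, also called fracture
functions \cite{FF,COL}. At moderate $Q^2$ one needs the corrections due to
the target mass $M$ and the momentum transfer $t$. Bl\"umlein, Geyer and
Robaschik calculated them for the twist-2 quark operators in lowest order
\cite{BGR1,BGR2,BGR3}. Their result contains an integral, the
$\zeta$-integral, over unknown two-particle correlation functions. They
concluded that the partonic description is lost at finite $t$ and $M$ and
that the scaling violations change. They also asked whether the forward
integral relations of Refs.~\cite{BK,BT} extend to electroweak diffractive
scattering \cite{BGR2}.

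Chen, Ma and Tong have since obtained the terms of order $1/Q$, expressed by
eight additional twist-3 fracture functions \cite{CMT1}, and the leading power
at one loop \cite{CMT2}. The azimuthal structure functions have also been
studied for two-gluon exchange \cite{NPZ} and in effective field theory
\cite{LSS}. We are not aware of a calculation which gives the kinematic
corrections in terms of the leading-power densities.

In this paper we show that these densities fix the whole twist-2 tensor. The
information needed from the $\zeta$-integral is contained in their
$x_P$-dependence at fixed $t$. The main result is Eq.~(\ref{main}).
Section~5 answers the question raised in \cite{BGR2}.

Several of our tools are known. We use Nachtmann's analysis by Lorentz
representations \cite{NAC}, the harmonic extension of light-ray operators
\cite{HAR}, and the Kirchhoff--d'Adh\'emar integral for massless fields
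\cite{PEN}. The latter is applied here in momentum space and outside the
light cone, where the sphere of integration is complex. Derivatives with
respect to the skewness, and a frame in which the momentum transfer is
longitudinal, play a similar role in deeply virtual Compton scattering
\cite{BMP}.

\section{General Structure}
Let $p_1,p_2$ be the incoming and outgoing proton momenta, $S$ the target spin
and $q$ the boson momentum. Quarks are massless and the currents are
conserved. We put $\Delta=p_1-p_2$, $t=\Delta^2<0$, $Q^2=-q^2$, and use the
vector
\begin{equation}
\om^\mu=\frac{2q^\mu}{Q^2},\qquad
a=\om\cdot\Delta=\frac1\beta,\qquad b=\om\cdot p_1=\frac1x,\qquad
\sigma=\om^2=-\frac4{Q^2},\qquad x_P=\frac ab .
\end{equation}
Derivatives $\partial_\mu$ refer to $\om$ at fixed $p_1,p_2,S$, with
$D=\om\cdot\partial$ and $\Box=\partial^2$. The logarithms $\ln(Q^2/\mu^2)$ in
the coefficient functions are parameters and are not differentiated. Further,
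$g_T^{\mu\nu}=g^{\mu\nu}-q^\mu q^\nu/q^2$ and $\hat v^\mu=g_T^{\mu\nu}v_\nu$.
The hadronic tensor refers to the invariant phase space $d^3p_2/2E_2$.

Its twist-2 part has the form
\begin{equation}\label{pot}
2W^{\mu\nu}=-g_T^{\mu\nu}A
+\frac4{Q^2}\,g_T^{\mu\alpha}g_T^{\nu\rho}\partial_\alpha\partial_\rho U
+i\varepsilon^{\mu\nu\alpha\rho}\om_\alpha\partial_\rho V+G^{\mu\nu},
\end{equation}
where $G^{\mu\nu}$ is symmetric and
\begin{equation}\label{wave}
\Box A=\Box U=\Box V=0,\qquad
\Box G^{\mu\nu}=0,\quad
\om_\mu G^{\mu\nu}=\partial_\mu G^{\mu\nu}=0,\quad G^\mu{}_\mu=0 .
\end{equation}

To derive this, consider the operator expansion of the Compton tensor between
diffractive states, as in \cite{BGR1}. The state is the same on both sides, so
total derivatives drop out. Two types of leading-twist operators remain. The
symmetric traceless quark and gluon operators belong to the representations
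$(\frac N2,\frac N2)$. Contracted with $\om$, their matrix elements are
polynomials of degree $N$ annihilated by $\Box$. The gluon helicity-flip
operators \cite{JM} belong to $(\frac N2\pm1,\frac N2\mp1)$. They give linear
combinations of the tensors
\begin{equation}\label{mm}
m^\mu m^\nu(k\cdot\om)^{N-2},\qquad
m^\mu=(k\cdot\om)\epsilon^\mu-(\epsilon\cdot\om)k^\mu,\qquad
k^2=k\cdot\epsilon=\epsilon^2=0,
\end{equation}
which obey the equations for $G^{\mu\nu}$ by inspection.

A Wilson coefficient maps the components of an operator to tensors orthogonal
to $q$, and it commutes with the little group of $q$. These tensors contain
the spins $0,1,2$ once each. A representation $(j,j')$ contains each spin from
$|j-j'|$ to $j+j'$ once. Hence there are at most three structures for the
first type of operator and one for each representation of the second type.
They are those in (\ref{pot}), the powers of $Q$ being fixed by dimension.
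This holds in every order in $\alpha_s$. Eqs.~(\ref{wave}) are preserved by
the sum over $N$, by analytic continuation and by taking the absorptive part.

The use of local operators is restrictive in diffraction. It makes the $N$th
moment in $x$ of a parton density a polynomial in $x_P$, whereas a Regge form
$x_P^{-\lambda}\tilde f(\beta)$ gives $x_P^{N-\lambda}$.
Eqs.~(\ref{pot}) and (\ref{wave}) do not have this restriction. They also hold
for the hard tensor of an on-shell parton with any momentum $k$. In that case
$A,U,V$ are functions of $k\cdot\om$, and $G^{\mu\nu}$ is $m^\mu m^\nu$ times
such a function. They therefore hold for any superposition of on-shell
partons, which is the known partonic meaning of target mass corrections
\cite{EFP}. We take (\ref{pot}) and (\ref{wave}) as the definition of the
twist-2 part for general densities.

\section{The Case \boldmath$t/Q^2,\ M^2/Q^2\to0$}
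For $Q^2\to\infty$ at fixed $x,\beta,t$, the vector $\om$ approaches the light
cone $\sigma=0$. Let $e_L=\hat p_1/\sqrt{\hat p_1^2}$. For a fixed vector $v$
the components of $\hat v$ in the Breit frame are
$\frac Q2(v\cdot\om)e_L+O(1)$. Thus (\ref{pot}) tends to
\begin{equation}
2W^{\mu\nu}=-g_T^{\mu\nu}f_1+e_L^\mu e_L^\nu f_2
+\frac iQ\varepsilon^{\mu\nu\alpha\rho}q_\alpha e_{L\rho}\,f_3
+h_\perp^{\mu\nu},
\end{equation}
with $f_1=A$, $f_2=D(D-1)U$ and $f_3=DV$ on the cone. Here $h^{\mu\nu}$ is the
value of $G^{\mu\nu}$ on the cone, modulo terms $\om^\mu v^\nu+v^\mu\om^\nu$.
Its components orthogonal to $p_1$ and $q$ form $h_\perp^{\mu\nu}$.

We take leading-power factorization as input \cite{COL,CMT2}. It states that
$f_1=2F_1$, $f_2=F_2/x$, $f_3$ and $h^{\mu\nu}$ are convolutions in $x$, at
fixed $x_P$ and $t$, of coefficient functions with diffractive parton
densities. For photon exchange in lowest order,
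$f_1=f_2=\sum_{q,\bar q}e_q^2f_q(x,x_P,t)$, and $f_3$ is the corresponding sum
of helicity densities. The tensor $h^{\mu\nu}$ comes from linearly polarized
gluons and starts at $O(\alpha_s)$.

All these functions vanish for $\beta>1$, and hence near $\om=0$. We require
the potentials to vanish near $\om=0$ as well. Their values on the cone are
then
\begin{equation}\label{data}
A_0=f_1,\qquad U_0(\om)=\int_0^1du\,\frac{1-u}{u^2}f_2(u\om),\qquad
V_0(\om)=\int_0^1\frac{du}u\,f_3(u\om).
\end{equation}
The scaling $\om\to u\om$ means $x\to x/u$ at fixed $x_P$, while $x_P$ labels
the direction of $\om$. The densities at fixed $t$ therefore supply boundary
values for (\ref{wave}) on an open part of the cone.

\section{Target Mass Corrections}
The functions $f_i$ and $h^{\mu\nu}$ are finite sums of covariants, polynomial
in $\om$, multiplied by functions of $\beta,x_P,t$. For $h^{\mu\nu}$ each
covariant is symmetric, traceless and orthogonal to $\om$ on the cone. We
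assume that the functions are smooth, vanish for $\beta\ge1$, and are
holomorphic in $x_P$ in the disc $|1-x_P|<1$. This allows any finite sum of
Regge terms. Holomorphy is needed for the closed form only.

Let $Q^2>4|t|$ and $r=\sqrt{1+4\beta^2t/Q^2}$. Choose
$e_0=\hat\Delta/\sqrt{\hat\Delta^2}$ and two orthonormal space-like vectors
$e_1,e_2$ orthogonal to $q$ and $\Delta$. Define
\begin{equation}\label{sphere}
n=z\,e_0+i\sqrt{1-z^2}\,(e_1\cos\varphi+e_2\sin\varphi),\qquad
\om'=\frac\om2+\frac nQ,\qquad
\av{\,\cdots}=\int_{-1}^1\frac{dz}2\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\cdots .
\end{equation}
One has $n^2=1$ and $\om'^2=0$. We will show that (\ref{wave}) has a solution
which is smooth up to the cone and takes the boundary values of Section~3. It
is unique to all orders in $1/Q$, and its hadronic tensor is
\begin{equation}\label{main}
\boxed{\begin{aligned}
2W^{\mu\nu}=\Big\langle
&-g_T^{\mu\nu}\,(D+1)\big(f_1-\tfrac13f_2\big)
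+\big(n^\mu n^\nu-\tfrac13g_T^{\mu\nu}\big)R_2\\
&+\frac iQ\,\varepsilon^{\mu\nu\alpha\rho}q_\alpha n_\rho\,R_3
+\Pi^\mu{}_\alpha\Pi^\nu{}_\rho\,(D+3)h^{\alpha\rho}\Big\rangle .
\end{aligned}}
\end{equation}
Here $\Pi^\mu{}_\alpha=\delta^\mu_\alpha+\om'^\mu q_\alpha$ and
\begin{align}
R_2&=(D+1)(D+2)(D+3)U_0
=(D+7)f_2+\int_0^1du\Big(\frac{24}{u^2}-\frac6u\Big)f_2(u\om),\nonumber\\
R_3&=(D+1)(D+2)V_0=(D+3)f_3+2\int_0^1\frac{du}u\,f_3(u\om).
\end{align}
Inside an average, $D$ acts on the function on the cone, and the result is
evaluated at $\om'$. On a function of $\beta$ and $x_P$ it is
$-\beta\,\partial/\partial\beta$.

For a suitable orientation of $e_1$, the arguments of the densities are
\begin{equation}\label{args}
\frac1{\beta'}=\frac{1+zr}{2\beta},\qquad
\frac1{x'}=\frac1{2\beta'}+c',\qquad
c'=\frac c2\Big(1+\frac zr\Big)+\frac{iP_\perp}Q\sqrt{1-z^2}\cos\varphi,
\end{equation}
where $c=b-a/2>0$ and $P_\perp^2=-t\beta^2c^2/r^2-M^2+t/4$. This follows from
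$\hat\Delta^2=Q^2a^2r^2/4$ and $\Delta\cdot(p_1+p_2)=0$. The variable $\beta'$
is real, and only $z\ge(2\beta-1)/r$ contributes. In that range
\[
1+\frac zr\ \ge\ \frac{2\beta}{r^2}\Big(1+\frac{2\beta t}{Q^2}\Big)>0 .
\]
Hence ${\rm Re}\,c'>0$, which is the condition $|1-x_P'|<1$, and (\ref{main})
is well defined. The range of $z$ is empty unless the Nachtmann-type variable
$2\beta/(1+r)$ is at most 1. This is equivalent to
$M_X^2=Q^2(1-\beta)/\beta+t\ge0$, so the tensor vanishes for $M_X^2\le0$.

\subsection{Derivation}
Eq.~(\ref{main}) follows by inserting into (\ref{pot}) the formulae
\begin{align}
X&=\av{(D+1)X_0},\label{k0}\\
\frac2Q\,g_T^{\mu\alpha}\partial_\alpha X&=\av{n^\mu(D+1)(D+2)X_0},\label{k1}\\
\frac4{Q^2}\,g_T^{\mu\alpha}g_T^{\nu\rho}\partial_\alpha\partial_\rho X
&=\Big\langle\big(n^\mu n^\nu-\tfrac13g_T^{\mu\nu}\big)(D+1)(D+2)(D+3)X_0
\nonumber\\
&\qquad+\tfrac13g_T^{\mu\nu}(D+1)D(D-1)X_0\Big\rangle,\label{k2}\\
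G^{\mu\nu}&=\av{\Pi^\mu{}_\alpha\Pi^\nu{}_\rho(D+3)h^{\alpha\rho}},\label{kg}
\end{align}
where $X=A,U,V$. We prove them first for polynomial boundary values.

Write a point of the cone as a product of two-spinors, $\om=o\,\tilde o$. A
homogeneous scalar polynomial of degree $N$ is a form of bidegree $(N,N)$ in
$(o,\tilde o)$. The two helicity components of a polynomial $h^{\mu\nu}$ are
forms of bidegree $(N\pm2,N\mp2)$. Only these components enter (\ref{kg}),
since $\Pi\om'=0$. Forms of bidegree $(l,l')$ are spanned by the products
$(\kappa o)^l(\bar\kappa\tilde o)^{l'}$ with constant spinors $\kappa$. It
therefore suffices to check the formulae for the solutions $X=(k\cdot\om)^N$
and (\ref{mm}), with real light-like $k$ and $k\cdot\om\neq0$.

The vectors $e_0,ie_1,ie_2$ are an orthonormal basis of the complexified space
orthogonal to $q$. The average of a product of $n$'s is thus built from $g_T$
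alone and does not depend on the basis. For polynomials we may then choose
$e_0=2\hat k/(Q\,k\cdot\om)$. This gives $k\cdot\om'=u\,k\cdot\om$ with
$u=(1+z)/2$. The $\varphi$-averages of $n$ and $nn-g_T/3$ are $ze_0$ and
$\frac12(3z^2-1)(e_0e_0-g_T/3)$. The remaining integrals are
\[
\int_0^1du\,u^N\Big\{1,\ z,\ \frac{3z^2-1}2\Big\}
=\Big\{\frac1{N+1},\ \frac N{(N+1)(N+2)},\ \frac{N(N-1)}{(N+1)(N+2)(N+3)}\Big\}.
\]
The right-hand sides of (\ref{k0})--(\ref{k2}) become $X$, $Ne_0^\mu X$ and
$N(N-1)e_0^\mu e_0^\nu X$. These equal the left-hand sides.

In (\ref{mm}) a multiple of $k$ may be added to $\epsilon$, so we take
$\epsilon=(e_1\pm ie_2)/\sqrt2$. The left-hand side of (\ref{kg}) is then
$\epsilon^\mu\epsilon^\nu(k\cdot\om)^N$. The right-hand side is orthogonal to
$q$, and the $\varphi$-average makes it proportional to
$\epsilon^\mu\epsilon^\nu$. Its coefficient follows from
\[
-\epsilon^*\cdot\Pi\,m(\om')
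=(k\cdot\om)\Big[u+\frac{Q^2}2(\epsilon\cdot\om')(\epsilon^*\cdot\om')\Big]
=(k\cdot\om)\big[u-u(1-u)\big]=(k\cdot\om)\,u^2 .
\]
Since $(N+3)\int_0^1du\,u^{N+2}=1$, this proves (\ref{kg}).

For general boundary values we first examine the limit $\sigma\to0$. One has
\[
\om'=u\,n_++(1-u)\,n_-
+\frac{2i}Q\sqrt{u(1-u)}\,(e_1\cos\varphi+e_2\sin\varphi),\qquad
n_\pm=\frac\om2\pm\frac{\om-\sigma\beta\Delta}{2r}.
\]
The vectors $n_\pm$ and $e_{1,2}$ are smooth at $\sigma=0$. The last term in
$\om'$ leaves $\beta'$ unchanged, so the integrands are holomorphic in it, and
the $\varphi$-average is even in its factor $1/Q$. Thus the right-hand side of
(\ref{k0}) is smooth up to the cone. The same holds for $\sigma^2$ times that
of (\ref{kg}), because $q=-2\om/\sigma$.

Now let $\om$ vary in a compact set. The values of $c'$ with $1/\beta'\ge1$
lie inside a closed disc contained in the half-plane ${\rm Re}\,c'>0$. Replace
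each scalar function in $X_0$ and $h^{\mu\nu}$ by its Taylor polynomial in
$c'$ about the centre of this disc. The Taylor coefficients are smooth
functions of the real variable $1/\beta'$ and vanish for $1/\beta'\le1$.
Approximate them in turn by polynomials, using the Weierstrass theorem. Both
steps converge uniformly on the spheres (\ref{sphere}), together with any
given number of derivatives.

The polynomial solutions $X$ and $\sigma^2G^{\mu\nu}$ therefore converge with
their derivatives up to the cone. By Taylor's formula in $\sigma$, so does
$G^{\mu\nu}$. Hence (\ref{wave}), (\ref{k0})--(\ref{kg}) and the boundary
conditions hold in the limit.

It remains to show uniqueness. For any smooth $Y$ and $j\ge1$,
\begin{equation}\label{rec}
\Box(\sigma^jY)=\sigma^j\Box Y+4j\,\sigma^{j-1}(D+j+1)Y .
\end{equation}
If the difference of two solutions is $\sigma^jY$, then $(D+j+1)Y=0$ on the
cone. This is an ordinary differential equation along each ray, and $Y$
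vanishes near $\om=0$. So $Y=0$ on the cone. By induction, a difference which
vanishes on the cone vanishes there to all orders. This settles $A,U,V$.

For $G^{\mu\nu}$ the difference initially has the form
$\om^\mu v^\nu+v^\mu\om^\nu+\sigma Y^{\mu\nu}$, with $\om\cdot v=\sigma\chi$.
Transversality gives $\om_\mu Y^{\mu\nu}=-v^\nu-\chi\om^\nu$. On the cone,
$\partial_\mu G^{\mu\nu}=0$ then reads
\[
(D+3)v^\nu+\om^\nu(\partial\cdot v-2\chi)=0 .
\]
Integration along the ray shows that $v$ is parallel to $\om$, so we may take
$v=\chi\om$. The equation becomes $2(D+3)\chi=0$, which gives $\chi=0$. The
difference thus vanishes on the cone, and (\ref{rec}) applies to each
component. This completes the derivation.

\subsection{Power expansion and scaling violations}
Write $X=\sum_jX_j/Q^{2j}$. By (\ref{rec}), the wave equation is solved by
$j(D+j+1)X_j=\Box X_{j-1}$. Using $\Box D=(D+2)\Box$ one finds the series
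familiar from position space \cite{HAR},
\begin{equation}\label{series}
X_j(\om)=\frac1{j!\,(j-1)!}\int_0^1du\,u^j(1-u)^{j-1}\,(\Box^jX_0)(u\om),
\qquad j\ge1 .
\end{equation}
For an unpolarized target
$\Box=t\,\partial_a(\partial_a+\partial_b)+M^2\partial_b^2$. Each order needs
only finitely many derivatives of the densities at the physical value of
$x_P$.

The tensor of Refs.~\cite{BGR1,BGR2,BGR3} is built from symmetric traceless
operators and so has the form (\ref{pot}). Suppose its correlation functions
are independent of $q$ and smooth enough for a power expansion to exist. By
uniqueness, every order of its $\zeta$-integrals is then given by
(\ref{series}) in terms of the parton densities.

As a check, take forward scattering, with $e_0$ along $\hat p_1$. The average
(\ref{k0}) is elementary and gives $U=xU_0(\xi)/(\xi r_N)$, where
$r_N=\sqrt{1+4x^2M^2/Q^2}$ and $\xi=2x/(1+r_N)$. Eq.~(\ref{pot}) yields
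\[
F_2=b\,\partial_b^2U=x^2\frac{\partial^2}{\partial x^2}
\bigg[\frac{x^2}{\xi^2r_N}\int_\xi^1dx'\,\frac{x'-\xi}{x'}f_2(x')\bigg],
\]
which is the result of Georgi and Politzer \cite{GP}.

As an application, consider unpolarized photon exchange in lowest order, with
$f_1=f_2=f$. Let $p_\perp e_x$ be the part of $p_2$ orthogonal to $p_1$ and
$q$, and let $e_y$ complete the basis. Define
\[
2xW=(e_xe_x+e_ye_y)F_T+e_Le_LF_L-(e_Le_x+e_xe_L)F_{LT}+(e_xe_x-e_ye_y)F_{TT}.
\]
The functions $F_{LT}$ and $F_{TT}$ multiply $\cos\Phi$ and $\cos2\Phi$ in the
cross section, where $\Phi$ is the azimuth of the outgoing proton. Insert
$\hat\Delta=(x_P+O(Q^{-2}))\,\hat p_1-p_\perp e_x$ into (\ref{pot}), and use
the trace $2W^\mu{}_\mu=D(D-1)U-3A=-2A$. With $A_1,U_1$ from (\ref{series}),
this gives
\begin{align}
F_{LT}&=\frac{2p_\perp}Q\,x^2\frac\partial{\partial x_P}
\int_x^{x_P}\frac{dx'}{x'}f(x',x_P,t)+O(Q^{-3}),\label{flt}\\
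F_{TT}&=\frac{2p_\perp^2}{Q^2}\,x^2\frac{\partial^2}{\partial x_P^2}
\int_x^{x_P}dx'\Big(1-\frac x{x'}\Big)f(x',x_P,t)+O(Q^{-4}),\\
F_L&=\frac{4xU_1}{Q^2}+2F_{TT}+O(Q^{-4}),\qquad
F_T=xf+\frac{xA_1}{Q^2}+\frac{F_L}2+O(Q^{-4}).
\end{align}
The derivatives are taken at fixed $x$ and $t$. Eq.~(\ref{flt}) fixes the
Wandzura--Wilczek part of the twist-3 fracture function $u^h$ of
Ref.~\cite{CMT1}. For $f=x_P^{-\lambda}\tilde f(\beta)$ it gives, at order
$1/Q$,
\begin{equation}
\frac{F_{LT}}{F_T}=\frac{2\beta p_\perp}Q
\bigg[1-\frac\lambda{\tilde f(\beta)}
\int_\beta^1\frac{d\beta'}{\beta'}\tilde f(\beta')\bigg].
\end{equation}

The scaling violations need no new kernels. The diffractive densities obey the
forward evolution equations at fixed $x_P$ and $t$ \cite{FF,COL}. The sphere
(\ref{sphere}) belonging to $u\om$ is $u$ times that belonging to $\om$, so
(\ref{k0}) commutes with dilatations. The potentials
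$X^I=\av{(D+1)f^I}$ of the individual densities $f^I$ therefore satisfy
\begin{equation}
\mu^2\frac d{d\mu^2}X^I(\om;\mu^2)
=\sum_J\int_0^1\frac{du}u\,P^{IJ}(u)\,X^J(u\om;\mu^2)
\end{equation}
at finite $t$ and $M$, with the forward splitting functions $P^{IJ}$.

\section{Relations between the Structure Functions}
In this section $\om_i=\om\cdot p_i$ for $i=1,2$, and repeated indices are
summed. The derivatives $\partial_i=\partial/\partial\om_i$ and
$d=\om_i\partial_i$ are taken at fixed $Q^2$ and $t$. The relations are
therefore unaffected by scaling violations. They are exact in $M^2/Q^2$ and
$t/Q^2$.

In the notation of \cite{BGR2}, the unpolarized tensor for photon exchange is
\[
W^{\mu\nu}=-g_T^{\mu\nu}W_1+\hat p_i^\mu\hat p_j^\nu\,\frac{W_{ij}}{M^2},
\qquad W_{11}=W_3,\quad W_{22}=W_4,\quad W_{12}=W_{21}=W_5 .
\]
By (\ref{pot}) the symmetric operators contribute
$W_{ij}=(2M^2/Q^2)\,\partial_i\partial_jU$. Their contribution obeys
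\begin{equation}\label{curl}
\partial_2W_3=\partial_1W_5,\qquad \partial_1W_4=\partial_2W_5
\end{equation}
in all orders in $\alpha_s$. Gluon helicity flip corrects (\ref{curl}) at
$O(\alpha_s)$, but one combination holds for the complete twist-2 tensor:
\begin{equation}\label{curl2}
\partial_1J_2=\partial_2J_1,\qquad
J_j=(\hat p_i\cdot\hat p_l)\,\partial_lW_{ij}+Q^2\om_iW_{ij}.
\end{equation}
Indeed, for $W_{ij}=\partial_i\partial_jU$ one finds the gradient
\[
J_j=\partial_j\Big[(p_i\cdot p_l)\partial_i\partial_lU
+\frac{Q^2}4(d-1)(d+2)U\Big].
\]
For $G^{\mu\nu}=\chi g_T^{\mu\nu}+\hat p_i^\mu\hat p_j^\nu W_{ij}$, the part of
$\partial_\mu G^{\mu\nu}$ orthogonal to $q$ is
$\hat p_j^\nu(\partial_j\chi+J_j)$. It vanishes by (\ref{wave}), so $J_j$ is
again a gradient.

For a polarized target and electroweak currents put $s=\om\cdot S$ and
$s'=p_2\cdot S$. The terms which generalize $g_1,\dots,g_5$ are\footnote{The
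remaining spin-dependent terms contain one more $\varepsilon$-tensor and do
not mix with these. They are included in (\ref{pot}) and (\ref{main}).}
\begin{align}
2W^{\mu\nu}&=i\varepsilon^{\mu\nu\alpha\rho}\om_\alpha B_\rho
-g_T^{\mu\nu}H+\frac4{Q^2}\,g_T^{\mu\alpha}g_T^{\nu\rho}K_{\alpha\rho},
\nonumber\\
B^\rho&=S^\rho B_0+p_i^\rho(sB_i+s'B_i'),\qquad H=sH_0+s'H_0',\\
K^{\alpha\rho}&=(S^\alpha p_i^\rho+p_i^\alpha S^\rho)H_i
+p_i^\alpha p_j^\rho(sH_{ij}+s'H'_{ij}),\nonumber
\end{align}
with symmetric $H_{ij}$ and $H'_{ij}$. In forward scattering, with the
conventions of \cite{BK,BT},
\[
B_0=2x(g_1+g_2),\quad B_1=-2x^2g_2,\quad H_0=2xg_5,\quad
H_1=\tfrac12xg_3,\quad H_{11}=x^2(g_4-g_3).
\]

At twist 2, $B$ is the gradient of $V$ and $K$ is the Hessian of $U$, both
taken at fixed $Q^2$. Since $U$ and $V$ are linear in $s$ and $s'$,
\begin{align}
B_i&=\partial_iB_0,&\partial_1B_2'&=\partial_2B_1',\label{ww}\\
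H_{ij}&=\partial_iH_j,&\partial_1H_{2j}'&=\partial_2H_{1j}'.\label{bk}
\end{align}
Eqs.~(\ref{ww}) hold for the complete twist-2 tensor, and Eqs.~(\ref{bk}) for
the contribution of the symmetric operators. In the forward case they reduce
to $g_1+g_2=\int_x^1dy\,g_1/y$ \cite{WW} and $g_3=2x\int_x^1dy\,g_4/y^2$
\cite{BK}. For diffractive photon exchange, one relation of
Wandzura--Wilczek type was found in \cite{BGR1,BGR2}. Eqs.~(\ref{ww}) give
three relations among the five independent functions.

Finally, consider the twist-3 operators of mixed symmetry in the local
expansion. They belong to representations with $|j-j'|=1$. Their matrix
elements give vector fields which are orthogonal to $\om$ and have no
divergence. These representations contain spin 1 once, spin 2 at most once,
and no spin 0. By the argument of Section~2 their contribution is
\[
2W^{\mu\nu}=i\varepsilon^{\mu\nu\alpha\rho}\om_\alpha Z_\rho
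+\frac4{Q^2}\,g_T^{\mu\alpha}g_T^{\nu\rho}
(\partial_\alpha Y_\rho+\partial_\rho Y_\alpha),
\]
where $Y$ and $Z$ are two such fields. With $Z=\hat B$, the condition
$\partial\cdot Z=0$ reads
$g_T^{\alpha\rho}\partial_\alpha B_\rho+\frac34Q^2\,\om\cdot B=0$. Its
coefficients of $s$ and $s'$ are
\begin{align}
\frac{Q^2}4(d+3)(B_0+\om_iB_i)+(p_i\cdot p_j)\,\partial_iB_j&=0,\nonumber\\
\frac{Q^2}4(d+2)(\om_iB_i')+(p_i\cdot p_j)\,\partial_iB_j'
+\partial_2B_0+B_2&=0.\label{t3a}
\end{align}
Next write $Y=\hat w$, with $w$ of the same form as $B$. At fixed $Q^2$ one
has $K_{\alpha\rho}=\partial_\alpha w_\rho+\partial_\rho w_\alpha$ and
$H=-2\,\om\cdot w$. Hence
$\om^\alpha\om^\rho K_{\alpha\rho}=-(d+s\partial_s-1)H$. Together with
$\partial\cdot Y=0$ this gives
\begin{equation}\label{t3b}
2\om_iH_i+\om_i\om_jH_{ij}=-dH_0,\qquad
\om_i\om_jH'_{ij}=-(d-1)H_0',\qquad W^\mu{}_\mu=0 .
\end{equation}
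In the forward case, with $\gamma^2=4x^2M^2/Q^2$, Eqs.~(\ref{t3a}) and
(\ref{t3b}) integrate to
\[
g_1=\gamma^2\Big[g_2-2\int_x^1\frac{dy}y\,g_2\Big],\qquad
2xg_5=-\int_x^1\frac{dy}y\,g_4,\qquad
\gamma^2g_3=(1+\gamma^2)g_4-6xg_5 .
\]
These are the three twist-3 relations of Bl\"umlein and Tkabladze \cite{BT}.

\section{Conclusions}
The twist-2 part of deep-inelastic diffractive scattering keeps its partonic
description at finite $t$ and $M$. The diffractive parton densities determine
all its structure functions to every order in $1/Q$, and the forward splitting
functions govern the scaling violations. For densities analytic in $x_P$ and
$Q^2>4|t|$, Eq.~(\ref{main}) gives the corrections in closed form. The forward
electroweak integral relations have diffractive counterparts at twist 2 and
twist 3. The unpolarized relations (\ref{curl}) and (\ref{curl2}) have no
forward analogue.

Uniqueness has been shown to all orders in $1/Q$, not for terms smaller than
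every power. Multi-parton correlations contribute at the same powers of $1/Q$
as the terms calculated here and are not determined by the parton densities.
A measured violation of (\ref{curl2}) or (\ref{ww}) would signal effects
beyond twist 2 with massless quarks, without any need to fit the densities.

\begin{thebibliography}{99}\small
\bibitem{FF}
L.~Trentadue and G.~Veneziano, Phys.\ Lett.\ B {\bf 323} (1994) 201;
A.~Berera and D.~E.~Soper, Phys.\ Rev.\ D {\bf 53} (1996) 6162.
\bibitem{COL}
J.~C.~Collins, Phys.\ Rev.\ D {\bf 57} (1998) 3051;
Erratum, {\bf 61} (2000) 019902.
\bibitem{BGR1}
J.~Bl\"umlein, B.~Geyer and D.~Robaschik,
Nucl.\ Phys.\ B {\bf 755} (2006) 112.
\bibitem{BGR2}
J.~Bl\"umlein, B.~Geyer and D.~Robaschik,
{\it Target Mass Corrections in Diffractive Scattering}, DESY 07-084 (2007).
\bibitem{BGR3}
J.~Bl\"umlein, D.~Robaschik and B.~Geyer, arXiv:0812.1899.
\bibitem{BK}
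J.~Bl\"umlein and N.~Kochelev, Phys.\ Lett.\ B {\bf 381} (1996) 296;
Nucl.\ Phys.\ B {\bf 498} (1997) 285.
\bibitem{BT}
J.~Bl\"umlein and A.~Tkabladze, Nucl.\ Phys.\ B {\bf 553} (1999) 427;
arXiv:hep-ph/9905524.
\bibitem{CMT1}
K.~B.~Chen, J.~P.~Ma and X.~B.~Tong, arXiv:2308.11251.
\bibitem{CMT2}
K.~B.~Chen, J.~P.~Ma and X.~B.~Tong, arXiv:2402.15112.
\bibitem{NPZ}
N.~N.~Nikolaev, A.~V.~Pronyaev and B.~G.~Zakharov, arXiv:hep-ph/9812212.
\bibitem{LSS}
K.~Lee, S.~T.~Schindler and I.~W.~Stewart, arXiv:2508.10231;
J.-H.~Ee, C.~Lee and S.~T.~Schindler, arXiv:2607.12006.
\bibitem{NAC}
O.~Nachtmann, Nucl.\ Phys.\ B {\bf 63} (1973) 237.
\bibitem{HAR}
I.~I.~Balitsky and V.~M.~Braun, Nucl.\ Phys.\ B {\bf 311} (1989) 541;
B.~Geyer, M.~Lazar and D.~Robaschik, Nucl.\ Phys.\ B {\bf 559} (1999) 339.
\bibitem{PEN}
R.~Penrose, Gen.\ Rel.\ Grav.\ {\bf 12} (1980) 225;
R.~Penrose and W.~Rindler, {\it Spinors and Space-Time}, Vol.~1
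(Cambridge University Press, 1984).
\bibitem{BMP}
V.~M.~Braun, A.~N.~Manashov and B.~Pirnay, arXiv:1205.3332; arXiv:1209.2559.
\bibitem{JM}
R.~L.~Jaffe and A.~Manohar, Phys.\ Lett.\ B {\bf 223} (1989) 218.
\bibitem{EFP}
R.~K.~Ellis, W.~Furmanski and R.~Petronzio,
Nucl.\ Phys.\ B {\bf 212} (1983) 29.
\bibitem{GP}
H.~Georgi and H.~D.~Politzer, Phys.\ Rev.\ D {\bf 14} (1976) 1829.
\bibitem{WW}
S.~Wandzura and F.~Wilczek, Phys.\ Lett.\ B {\bf 72} (1977) 195.
\end{thebibliography}
\end{document}
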